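\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cX}{{\cal X}}

\begin{document}

\title{The Large-Spin Pole of the $O(N)$ Nonlinear $\sigma$ Model
in Three Dimensions at Arbitrary Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the large $N$ $O(N)$ nonlinear $\sigma$ model on
$S^1\times S^2$ with inverse temperature $\beta$ and angular velocity
$\Omega$. We prove that its inhomogeneous gap equation has a unique stable
solution for $|\Omega|<1$, and that $(1-\Omega^2)\ln Z$ converges as
$\Omega\to1$ for every $\beta$ and every coupling constant. This establishes
the conjectured large-spin pole in an interacting theory without expanding in
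the temperature. The residue is given by a convex variational problem on a
line. We show that it always lies between $0.70$ and $1$ times its free value,
and that it has neither a latent heat nor a divergent specific heat.
\end{abstract}

\section{Introduction}

Modular invariance determines much of the asymptotic spectrum of a
two-dimensional conformal field theory (CFT). One of its consequences concerns
rotation at fixed temperature: if the theory has a twist gap, $\ln Z$ has a
simple pole when the angular velocity reaches the speed of light. In higher
dimensions Cardy found a remnant of modular symmetry for free fields
\cite{cardy}, but nothing comparable is known for general interacting theories.
The pole is nevertheless expected to survive. Anand et al.\ \cite{anand}
conjectured that every three-dimensional CFT on the unit sphere obeys
\begin{equation}
\ln Z=\ln\Tr e^{-\beta(E-\Omega J)}\simeq\frac{\mbox{const}(\beta)}{1-\Omega^2},
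\qquad \Omega\to1,\quad \beta\ \mbox{fixed}. \label{conj}
\end{equation}
They derived this ``semi-universality'' to all orders in $\beta$, and noted that
their argument controls neither nonperturbative terms nor the exchange of
limits. Komargodski, Miscioscia and Popov \cite{kmp} related the residue to the
thermodynamics of a pp-wave, and asked whether it can have phase transitions.

Our subject is the $O(N)$ nonlinear $\sigma$ model at large $N$. Its free energy
on $S^1\times{\bf R}^2$ is $4/5$ of the free value \cite{sachdev}. Fujii and
Inami \cite{fi} studied its gap equation and modular properties on
$S^1\times S^2$ in limiting regimes of the two radii, and David and Kumar
\cite{dk} developed the high and low temperature series at $\Omega=0$. Rotation
makes the saddle point depend on latitude. Mauro and Vichi \cite{mv} computed
the corrections at small $\Omega$. David and Kumar \cite{dk2} kept the auxiliary
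field constant, which defines a different model, and found the free residue.
The closest works to ours are those of Mishra \cite{mishra}, who expanded the
sphere through four derivatives and the pp-wave at high and low temperature,
and of Miscioscia, Pavshinkin and Popov \cite{mpp}, who solved the pp-wave gap
equation numerically. To our knowledge, it has not been shown that the theory on
the sphere converges to the pp-wave at a finite temperature, or that its saddle
point exists and is unique.

Let $\cW(\beta,\Omega)$ be the coefficient of $N$ in $\ln Z$. We prove the
following, for all $\beta>0$ and all couplings.
\begin{enumerate}
\item[(I)] For $|\Omega|<1$ the gap equation has exactly one stable solution,
and $\cW$ is real analytic.
\item[(II)] The limit $h(\beta)=\lim_{\Omega\to1}(1-\Omega^2)\cW$ exists. It is
independent of the coupling and is given by (\ref{main}) below.
\item[(III)] With $h_0$ the residue of a free scalar,
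$0.70\,h_0(\beta)<h(\beta)<h_0(\beta)$. The function $h$ is convex and has a
locally Lipschitz derivative.
\end{enumerate}
As in the works above, $N\to\infty$ is taken first, and $\cW$ is defined by the
saddle point that respects the symmetries of the background. No further
approximation is made.

\section{Saddle Point Method and Convexity}

The action is $\frac1{2g}\int(\partial\vec n)^2$ with $\vec n^2=1$. We write
\[
\tilde g=gN,\qquad \eta=1-\Omega^2,\qquad 0\le\Omega<1 .
\]
The constraint is imposed by an auxiliary field $\frac14+\sigma(\theta)$, where
$\theta$ is the latitude. Let $H=H_0+\sigma$ with $H_0=-\Delta+\frac14$, and let
$\omega_{mn}^2$, $n=0,1,\dots$, be its eigenvalues in the sector $J=m$. At
$\sigma=0$ we have $\omega_{mn}=|m|+n+\frac12$. We call $\sigma$ {\em stable} if
$H-\Omega^2J^2>0$, which is the condition for the thermal trace to exist.

For a potential $s$ and a positive quadratic form $Q$, denote by $s/Q$ the
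operator $Q^{-1/2}sQ^{-1/2}$, and put
\[
D(s/Q)=\Tr\Phi(s/Q),\qquad \Phi(x)=x-\ln(1+x)\ge0,
\]
with $\Phi=+\infty$ for $x\le-1$. Integrating out $\vec n$ shows that $\cW$ is
the stationary value of
\begin{gather}
W[\sigma]=\beta\cV[\sigma]+\cT[\sigma]+\frac{\beta r}2\int_{S^2}\sigma,
\qquad r=\frac1{\tilde g}-\frac1{\tilde g_c},\label{W}\\
\cV=\frac1{4\pi}\int d\nu\,D\bigl(\sigma/(H_0+\nu^2)\bigr),\qquad
\cT=\sum_{m,n}f(\omega_{mn}-\Omega m),\nonumber
\end{gather}
where $f(x)=-\ln(1-e^{-\beta x})$. Here $-\cV$ is the zero-point energy
$\frac1{4\pi}\int d\nu\Tr\ln(H+\nu^2)$ with its terms of order $\sigma^0$ and
$\sigma^1$ removed. The first is a constant, which we drop. The second supplies
the critical coupling $\tilde g_c$. Both $\cV$ and $\cT$ are nonnegative.

We shall use four facts. Throughout, $C$ denotes a constant independent of
$\eta$, and a subscript shows its dependence on an auxiliary parameter.

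{\bf (A) Jensen's inequality} (cf.\ \cite{hp}). If $\sum_a\chi_a^2=1$ and
$F\ge0$ is convex, then
\begin{equation}
\Tr F\Bigl(\sum_a\chi_aA_a\chi_a\Bigr)\le\sum_a\Tr\chi_a^2F(A_a).\label{jensen}
\end{equation}
Indeed, the eigenvalue of a normalized eigenvector $e$ is the mean of a
probability measure, namely the sum of the spectral measures of $A_a$ in the
vectors $\chi_ae$. Apply the scalar inequality and sum over $e$.

{\bf (B) Convexity.} Traces of convex functions are convex, so $D(s/Q)$ is convex
in $s$. The function $-\ln(1-e^{bm-\sqrt{\beta x}})$ is jointly convex in
$(\beta,b,x)$, and $\cT$ is its trace with $b=\beta\Omega$ and
$x=\beta H_0+\beta\sigma$. Hence $W$ is jointly convex in
$(\beta,\beta\Omega,\beta\sigma)$.

{\bf (C) Comparison.} Suppose a linear map $A$ satisfies $s(\psi)=s'(A\psi)$ and
$Q'(A\psi)\le MQ(\psi)$ as quadratic forms. By the min-max principle, the $i$th
positive or negative eigenvalue of $s/Q$ is at most $M$ times that of $s'/Q'$ in
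modulus. Therefore
\begin{equation}
D(s/Q)\le D(Ms'/Q').\label{comp}
\end{equation}
If also $s/Q\ge-1+\delta$, then $D(s/Q)\le C_{\delta,M}D(s'/Q')$. This is because
$\Phi(x)\ge\frac14\min(x^2,|x|)$ always, while
$\Phi(x)\le C_\delta\min(x^2,|x|)$ for $x\ge-1+\delta$.

{\bf (D) The coupling term.} Let $\bar\sigma$ be the mean of a stable $\sigma$.
Testing $H$ on constants gives $\bar\sigma>-\frac14$. Averaging over rotations
gives $\cV[\sigma]\ge\cV[\bar\sigma]$. For $\bar\sigma\ge1$, the modes with
$H_0+\nu^2\le\bar\sigma$ give $\cV[\bar\sigma]\ge\bar\sigma^{3/2}/C$. Thus
\begin{equation}
\Bigl|\int\sigma\Bigr|\le C\,(1+\cV[\sigma])^{2/3}.\label{mean}
\end{equation}

\section{The Model on Rotating $S^1\times S^2$}

\subsection{Case of fixed angular velocity}

Put $K_\nu[\sigma]=\sigma/(H_0+\nu^2)$. The free propagator on
${\bf R}\times S^2$ is $(4\pi)^{-1}(2\cosh\tau-2\cos\gamma)^{-1/2}$. The time
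integral of its square is $(\pi-\gamma)/(16\pi^2\sin\gamma)$. Expanding this in
Legendre polynomials, we get
\begin{equation}
\int\frac{d\nu}{2\pi}\Tr K_\nu^2=\sum_l
\frac{\Gamma(\frac{l+1}2)^2}{16\,\Gamma(\frac l2+1)^2}\,|\sigma_l|^2 ,\label{norm}
\end{equation}
where $\sigma_l$ are the harmonic coefficients of $\sigma$. The weights are
comparable to $1/(l+1)$. We therefore work in the space $\cX$ of real axially
symmetric elements of the Sobolev space $H^{-1/2}(S^2)$, with the norm defined by
(\ref{norm}). By (C), the Hilbert--Schmidt norms of all $K_\nu$ are at most
$C\|\sigma\|$. So $\sigma$ is a compact form perturbation of
$H_0-\Omega^2J^2\ge\eta H_0$, and the stable fields form an open convex subset of
$\cX$.

In terms of Matsubara modes, (\ref{W}) reads
\begin{gather*}
W=\cT[0]+\frac\beta2\int(r-\varrho)\sigma
-\frac12\sum_{j\in{\bf Z}}\ln{\det}_2\bigl(1+G_j^{1/2}\sigma G_j^{1/2}\bigr),\\
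G_j^{-1}=H_0+(2\pi j/\beta+i\Omega J)^2 .
\end{gather*}
Here $\varrho$ is the smooth thermal part of the free propagator at coincident
points, and $\det_2$ is the Hilbert--Schmidt determinant \cite{simon}. Since
${\rm Re}\,G_j^{-1}\ge\eta(H_0+(2\pi j/\beta)^2)$, the sum converges locally
uniformly, also for slightly complex parameters. No determinant vanishes for
stable $\sigma$. Hence $W$ is jointly analytic in $(\beta,\Omega,r,\sigma)$ on the
stable region.

At the boundary of this region some $\omega_{m0}$ tends to $\Omega|m|$, so
$\cT\to\infty$. Extended by $+\infty$, $W$ is thus convex and lower
semicontinuous, hence weakly lower semicontinuous. Near the origin
$\cV\ge\|\sigma\|^2/C$. By convexity $\cV$ then grows at least linearly in
$\|\sigma\|$, and by (\ref{mean}) so does $W$. Consequently $W$ attains its
minimum at a stable $\sigma_*$, which solves the gap equation. The Hessian obeys
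\begin{equation}
W''(v,v)\ge\frac\beta{4\pi}\int d\nu\,
\Tr\bigl[(1+K_\nu[\sigma])^{-1}K_\nu[v]\bigr]^2
\ge\frac{\beta\,\|v\|^2}{2(1+\|K_0[\sigma]\|)^2}.\label{hess}
\end{equation}
So there is no other stable solution. By the analytic implicit function theorem,
$\sigma_*$ and
\begin{equation}
\cW=\min_\sigma W[\sigma]\label{min}
\end{equation}
are analytic in $(\beta,\Omega,r)$. This proves (I). At $\Omega=0$, averaging over
rotations shows that $\sigma_*$ is constant, and we recover the periodic gap
equation of \cite{fi} for any ratio of the radii.

\subsection{Case of $\Omega\to1$}

We first define the limiting problem. Let $\cA$ be the set of continuous,
compactly supported functions $s(y)$ on the line with $-\partial^2+s\ge0$. Put
\begin{gather*}
Q_p=-\partial^2+p^2,\qquad D_p[s]=D(s/Q_p),\qquad
L_k[s]=\frac{-\partial^2+k^2(1+y^2)+s}{2k},\\
V[s]=\frac12\int_0^\infty D_p[s]\,p\,dp,\qquad
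T[s]=\int_0^\infty\Tr f(L_k[s])\,dk .
\end{gather*}
By (C), $D_p$ decreases with $p$. The operator $L_k$ is the one-particle
Hamiltonian on the pp-wave of \cite{kmp}, in the background $s$. The levels of
$L_k[0]$ are $n+\frac12+\frac k2$, so the free residue is
\[
h_0(\beta)=T[0]=\frac1\beta\sum_{j\ge1}\frac1{j^2\sinh(j\beta/2)} .
\]
Our main result is
\begin{equation}
\boxed{\ \lim_{\Omega\to1}\,(1-\Omega^2)\,\cW(\beta,\Omega)
=h(\beta):=\inf_{s\in\cA}\bigl(\beta V[s]+T[s]\bigr)\ }\label{main}
\end{equation}
for every $\beta>0$ and every $r$. The independence of $r$ agrees with the
expectation in \cite{anand} that massive deformations do not change the residue.

To compare the two problems we use a rescaled Mercator coordinate,
\[
\sin\theta=\tanh(\sqrt\eta\,y),\qquad c(y)=\cosh^{-2}(\sqrt\eta\,y),\qquad
0\le1-c\le\eta y^2 .
\]
The Dirichlet integral is conformally invariant in two dimensions. On functions
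$\psi(y)e^{im\varphi}$, the form $H-\omega^2$ is therefore a positive multiple of
\begin{equation}
-\partial^2+\eta c\,(\sigma+\tfrac14)+\eta\omega^2(1-c)-\eta(\omega^2-m^2).
\label{form}
\end{equation}
In the same way,
\begin{equation}
\cV=\frac1{4\pi}\int d\nu\sum_mD(\eta c\sigma/Q_{\nu m}),\qquad
Q_{\nu m}=-\partial^2+\eta m^2+\eta(\nu^2+\tfrac14)c ,\label{Vm}
\end{equation}
and
\begin{equation}
-\partial^2+p^2c\le Q_{\nu m}\le Q_p,\qquad p^2=\eta(m^2+\nu^2+\tfrac14).
\label{sand}
\end{equation}
The two directions of (\ref{main}) are proved separately. Fix $0<\delta<1$.

\medskip
(2a)\quad {\em Upper bound.}

Take $s\in\cA$ with $V[s]<\infty$, supported in $[-Y,Y]$. Put $s'=(1-\delta)s$,
and use the trial field defined by $\eta c\sigma=s'$. Then
$\int\sigma=O(\eta^{-1/2})$. Since $-\partial^2+s'\ge-\delta\partial^2$, we have
$s'/Q_{\nu m}\ge-1+\delta$ and $H\ge\delta H_0+(1-\delta)J^2$. The last inequality
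gives
\begin{equation}
\omega_{mn}\ge|m|+\delta(n+\tfrac12),\label{dom}
\end{equation}
so $\sigma$ is stable.

We begin with $\cV$. Let $A\psi$ equal $\psi$ on $[-Y,Y]$ and
$\psi(\pm Y)e^{-p(|y|-Y)}$ outside. Each tail contributes $p|\psi(\pm Y)|^2$ to
$Q_p(A\psi)$. For $\ell>0$, put $\lambda^2=c(Y+\ell)$. Minimizing over $\psi$ with
$\psi(Y)$ fixed gives
\[
\int_Y^{Y+\ell}\bigl(|\psi'|^2+\lambda^2p^2|\psi|^2\bigr)
\ge\lambda p\tanh(\lambda p\ell)\,|\psi(Y)|^2 .
\]
By (\ref{sand}), it follows that $Q_p(A\psi)\le MQ_{\nu m}(\psi)$ with
$M=\lambda^{-2}\coth(\lambda p\ell)$.

The choice $\ell=\eta^{-1/2}$ makes $M$ bounded for all modes, since
$p\ge\sqrt\eta/2$. The choice $\ell=\eta^{-1/4}$ makes $M\to1$ uniformly for
$p\ge p_1$, with $p_1>0$ fixed. For small $\eta$, (C) therefore gives
\[
D(s'/Q_{\nu m})\le F(p):=D_p[s]\,\bigl(1+C_\delta{\bf 1}_{p<p_1}\bigr).
\]
The function $F$ is decreasing and integrable over the $p$ plane. So the terms
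$m\ne0$ of $\eta\int d\nu\sum_mF$ are bounded by $\int d^2p\,F$. The term $m=0$ is
bounded by the integral over a strip of width $\sqrt\eta$, which tends to zero.
Letting $p_1\to0$, we obtain $\limsup\eta\cV\le V[s]$.

We turn to $\cT$. By (\ref{dom}), the modes $m\le0$ contribute $O(1)$. Write the
rest of $\eta\cT$ as an integral over $k>0$, with $m=\lceil k/\eta\rceil$. Since
$1-\Omega\ge\eta/2$, the integrand is dominated by
$\sum_nf(\frac k2+\delta(n+\frac12))$.

Fix $k$ and $n$, and suppose that $\omega_{mn}-\Omega m\to\epsilon<\infty$ along a
sequence. Then $\eta\omega_{mn}\to k$ and
$\eta(\omega_{mn}^2-m^2)\to2k\epsilon-k^2$. At $\omega=\omega_{mn}$ the form
(\ref{form}) is nonpositive on a space of dimension $n+1$. For every $R$ we have
$\eta\omega^2(1-c)\ge(1-o(1))k^2\min(y^2,R^2)$. Letting $R\to\infty$ by monotone
convergence of forms, we find that the $n$th eigenvalue of
$-\partial^2+s'+k^2y^2$ is at most $2k\epsilon-k^2$. That is, $\epsilon$ is at
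least the $n$th eigenvalue of $L_k[s']$. Fatou's lemma and convexity now give
\[
\limsup\eta\cT\le T[s']\le T[s]+\delta h_0 .
\]
Using (\ref{min}) and letting $\delta\to0$, we conclude that
$\limsup\eta\cW\le h$.

\medskip
(2b)\quad {\em Lower bound.}

We have no pointwise control of $\sigma_*$, so we build an element of $\cA$ from
it using only bounds on the action. Smooth functions are dense in $\cX$. Choose a
smooth stable $\sigma$ with $W[\sigma]\le\cW+1$. Since $\cW\le\cT[0]=O(1/\eta)$,
(\ref{mean}) shows that
\begin{equation}
\eta(\beta\cV+\cT)\le\eta\cW+o(1)\le C .\label{apriori}
\end{equation}
Put $s_0=\eta c\sigma$ and $s=s_0+\eta c/4$. Stability in the sector $m=0$ gives
$-\partial^2+s\ge0$.

{\em Choice of a scale.} By (\ref{sand}) and (\ref{comp}),
$D(s_0/Q_{\nu m})\ge D_p[s_0]$. As $D_p$ is decreasing, the sum over $m$ in
(\ref{Vm}) is at least the integral over real $m\notin[-1,0]$. For
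$p\ge\eta^{1/3}$, the omitted strip covers a vanishing fraction of each circle in
the $(m,\nu)$ plane. Hence
\begin{equation}
\frac12\int_{\eta^{1/3}}^\infty D_p[s_0]\,p\,dp\le\eta\cV+o(1).\label{low}
\end{equation}
The left side is bounded, so there is a $P\in[\eta^{1/3},\eta^{1/4}]$ with
\begin{equation}
P^2D_P[s_0]\le C/\ln(1/\eta).\label{pigeon}
\end{equation}

{\em The trial potential.} Let $Y=B/P$, with $B$ to be fixed in terms of
$\delta$. Choose smooth functions with $\chi^2+\tilde\chi^2=1$ such that $\chi=1$
for $|y|\le Y$ and $\chi=0$ for $|y|\ge2Y$, and such that
$U=\chi'^2+\tilde\chi'^2\le C/Y^2$. We define
\[
\hat s=(1-\delta)(\chi^2s+U).
\]
The IMS localization formula \cite{cfks},
$-\partial^2+U=\chi(-\partial^2)\chi+\tilde\chi(-\partial^2)\tilde\chi$, gives
\begin{equation}
L_k[\hat s]=(1-\delta)\bigl(\chi L_k[s]\chi+\tilde\chi L_k[0]\tilde\chi\bigr)
+\delta L_k[0]\ge\delta L_k[0].\label{ims}
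\end{equation}
It also gives $-\partial^2+\hat s\ge-\delta\partial^2$. Thus $\hat s\in\cA$ and
$\hat s/Q_p\ge-1+\delta$.

{\em Vacuum term, $p\ge P$.} With $a=(1-\delta)/(1-\delta/2)<1$, write
\[
\hat s=(1-\tfrac\delta2)\,a\chi^2s_0+\tfrac\delta2\,b,\qquad
b=\frac{2(1-\delta)}\delta\Bigl(U+\frac{\eta c\chi^2}4\Bigr).
\]
The localization formula gives $Q_p(\chi\psi)\le(1+C/B^2)Q_p(\psi)$. Fix $B$ so
large that $a(1+C/B^2)\le1$. Then (\ref{comp}) with $A=\chi$ yields
$D_p[a\chi^2s_0]\le D_p[s_0]$. Next, $0\le b\le C_\delta P^2$, and the support of
$b$ has length at most $4B/P$. The kernel of $Q_p^{-1}$ is $e^{-p|y-y'|}/2p$, so
\[
D_p[b]\le\tfrac12\Tr(b/Q_p)^2\le\frac1{8p^3}\int b^2\le C_\delta(P/p)^3 .
\]
By convexity,
\begin{equation}
D_p[\hat s]\le D_p[s_0]+C_\delta(P/p)^3,\qquad p\ge P .\label{hi}
\end{equation}

{\em Vacuum term, $p<P$.} Let $A\psi$ equal $\psi$ on $[-2Y,2Y]$ and decay at the
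rate $P$ outside. Then
\[
Q_P(A\psi)\le\int|\psi'|^2+(4B+2)P\sup_{|y|\le2Y}|\psi|^2 .
\]
The supremum is always at most $Q_p(\psi)/2p$. If $\psi(0)=0$, it is at most
$2Y\int|\psi'|^2$. So (C) applies with $M=C_\delta P/p$ on all functions, and with
$M=C_\delta$ on a hyperplane.

By interlacing, the second bound controls all eigenvalues of $\hat s/Q_p$ except
the largest and the smallest. They contribute at most $C_\delta D_P[\hat s]$. The
smallest contributes at most $C_\delta$, being no less than $-1+\delta$. For the
largest we use the first bound, together with $\Phi(x)\le x\le1+2\Phi(x)$ for
$x\ge0$. Altogether,
\begin{equation}
D_p[\hat s]\le C_\delta\,(P/p)\,\bigl(1+D_P[\hat s]\bigr),\qquad p<P .\label{lo}
\end{equation}
Integrating (\ref{hi}) and (\ref{lo}), and using (\ref{low}) and (\ref{pigeon}),
we find
\begin{equation}
V[\hat s]\le\eta\cV+o(1)+C_\delta P^2\bigl(1+D_P[s_0]\bigr)=\eta\cV+o(1).
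\label{Vfin}
\end{equation}

{\em Thermal term.} Fix $k_0>0$ and $\epsilon_1>k_0$, and let
$f_1=\max(f-f(\epsilon_1),0)$. This function is convex, and $f-f_1$ is
nonincreasing. By (\ref{ims}), the contributions to $T[\hat s]$ from $k<k_0$ and
from $f-f_1$ are bounded by the same quantities for $\delta L_k[0]$. Call their
sum $e(\delta,k_0,\epsilon_1)$. It is independent of $\eta$, and it vanishes as
$k_0\to0$, $\epsilon_1\to\infty$. To the remainder we apply (\ref{jensen}) with
the decomposition (\ref{ims}):
\begin{equation}
T[\hat s]\le\int_{k_0}^\infty\Tr f_1(L_k[s])\,dk
+\int_0^\infty\Tr\tilde\chi^2f(L_k[0])\,dk+\delta h_0+e .\label{Tsplit}
\end{equation}
The second term tends to zero by dominated convergence, because $Y\to\infty$.

To bound the first term we count levels. Let $\cN_k(\epsilon')$ be the number of
eigenvalues of $L_k[s]$ below $\epsilon'$. It vanishes unless $k<2\epsilon'$. Let
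$\cN(\epsilon)$ be the number of pairs $(m,n)$ with
$\omega_{mn}-\Omega m<\epsilon$.

For $k_0\le k<2\epsilon'\le2\epsilon_1$, put $\epsilon=\epsilon'+\sqrt\eta$. Choose
the integer $m$ for which $\omega=\Omega m+\epsilon$ satisfies
$k':=\eta\omega\in(k-\eta\Omega,k]$. For small $\eta$, uniformly in $k$ and
$\epsilon'$,
\[
0<2k\epsilon'-k^2\le2k'\epsilon-k'^2-\eta\epsilon^2
=\Omega^2\eta(\omega^2-m^2)\le\eta(\omega^2-m^2).
\]
Also $\eta\omega^2(1-c)\le k^2y^2$. Therefore (\ref{form}) is negative on the span
of the eigenfunctions counted by $\cN_k(\epsilon')$. The sector $m$ thus
contributes at least $\cN_k(\epsilon')$ to $\cN(\epsilon)$. Each $m$ is used for an
interval of $k$ of length at most $\eta$, so
\[
\int_{k_0}^\infty\cN_k(\epsilon')\,dk\le\eta\,\cN(\epsilon'+\sqrt\eta).
\]
Multiply by $|f'(\epsilon')|$ and integrate over $[k_0/2,\epsilon_1]$, where
$f'(\epsilon')/f'(\epsilon'+\sqrt\eta)\to1$ uniformly. Since
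$\cT=\int_0^\infty|f'|\,\cN\,d\epsilon$, the first term of (\ref{Tsplit}) is at
most $\eta\cT+o(1)$.

Combining this with (\ref{apriori}) and (\ref{Vfin}), we arrive at
\begin{equation}
h\le\beta V[\hat s]+T[\hat s]\le\eta\cW+\delta h_0+e(\delta,k_0,\epsilon_1)+o(1).
\label{final}
\end{equation}
We let $\eta\to0$, then $k_0\to0$ and $\epsilon_1\to\infty$, and finally
$\delta\to0$. This gives $h\le\liminf\eta\cW$ and completes the proof of
(\ref{main}).

\medskip
(2c)\quad {\em The limiting saddle point.}

Since $D_p$ is decreasing, every eigenvalue $\kappa$ of $s/Q_p$ satisfies
\begin{equation}
\Phi(\kappa)\le4V[s]/p^2 .\label{kappa}
\end{equation}
On a sublevel set of $V$, the operators $s/Q_p$ with $1\le p\le2$ are thus
uniformly bounded. Moreover
\[
\Tr(v/Q_p)^2=\int\frac{dq}{2\pi}\,\frac{|\hat v(q)|^2}{p\,(q^2+4p^2)} .
\]
As in (\ref{hess}), it follows that $V$ is uniformly convex on such a set in the
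norm of $H^{-1}({\bf R})$. All minimizing sequences of (\ref{main}) therefore
converge to a single limit $s_*$. By (\ref{final}), $\hat s$ is such a sequence if
the auxiliary parameters are removed slowly enough. It equals $(1-\delta)s$ on
$|y|\le Y$, and $\sigma$ may be taken arbitrarily close to $\sigma_*$. Hence
$\eta c\sigma_*\to s_*$ as distributions in $y$.

\section{Bounds on the Residue and Behavior of the Specific Heat}

We first bound $h$ by means of a worldline representation; see \cite{mishra} for
a related one. For a Brownian loop $\gamma$ of duration $t$, with generator
$\partial^2$, put
\[
X=\int_0^ts(\gamma),\qquad u=\frac{\beta^2}{4t^2}\int_0^t(1+\gamma^2).
\]
Let $d\mu=\frac\beta4t^{-2}(4\pi t)^{-1/2}dt\,dy\,d{\bf P}$, where ${\bf P}$ is the
law of the loop based at $y$. In $V$ we use
\[
D_p[s]=\int_0^\infty\frac{dt}t\,e^{-tp^2}\,
\Tr\bigl[e^{-t(-\partial^2+s)}-e^{t\partial^2}+ts\,e^{t\partial^2}\bigr]
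\]
and integrate over $p$. In $T$ we expand $f(x)=\sum_je^{-j\beta x}/j$ and
substitute $t=j\beta/2k$. The Feynman--Kac formula then gives
\begin{equation}
\beta V[s]+T[s]=\int d\mu\,\bigl(\vartheta\,e^{-X}-1+X\bigr),\qquad
\vartheta=\sum_{j\in{\bf Z}}e^{-j^2u}.\label{loop}
\end{equation}
In particular $h_0=\int d\mu\,(\vartheta-1)$. From the oscillator spectrum, for
$a>0$,
\begin{equation}
2\int d\mu\,e^{-au}=\frac1{\beta a\sinh(\beta\sqrt a/2)} .\label{lap}
\end{equation}

For a nonzero $s\ge0$ in $\cA$, the value of (\ref{loop}) at $\lambda s$ has the
derivative $-\int d\mu\,(\vartheta-1)X<0$ at $\lambda=0^+$. Hence $h<h_0$.

For the lower bound, note that the integrand of (\ref{loop}) is at least
$\ln\vartheta$, whatever $X$ is. Jacobi's product formula gives
\[
\ln\vartheta=\sum_{n\ \rm odd}\ \sum_{j\ge1}\frac{2(-1)^{j-1}}n\,e^{-nju}.
\]
With (\ref{lap}) we obtain the explicit bound
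\begin{equation}
h(\beta)\ge h_-(\beta)=\frac1\beta\sum_{n\ \rm odd}\ \sum_{j\ge1}
\frac{(-1)^{j-1}}{n^2j\,\sinh(\beta\sqrt{nj}/2)} .\label{hminus}
\end{equation}

This bound can be made uniform in $\beta$. In the product
$x/\sinh x=\prod_n(1+x^2/\pi^2n^2)^{-1}$ with $x=\beta\sqrt a/2$, each factor is
the Laplace transform in $a$ of an exponential distribution. So (\ref{lap})
equals $2\beta^{-2}a^{-3/2}\,{\bf E}\,e^{-a\xi}$ for a random variable $\xi\ge0$.
The density of $u$ under $\mu$ is therefore proportional to $u^{1/2}G(u)$, where
$G(u)={\bf E}(1-\xi/u)_+^{1/2}$ is increasing. The ratio
$\ln\vartheta/(\vartheta-1)$ also increases with $u$. Chebyshev's correlation
inequality for the weight $u^{1/2}(\vartheta-1)\,du$ gives
\begin{equation}
\frac{h_-}{h_0}\ge
\frac{\int u^{1/2}\ln\vartheta\,du}{\int u^{1/2}(\vartheta-1)\,du}
=\frac{(1-2^{-5/2})(1-2^{-1/2})\,\zeta(\frac52)\,\zeta(\frac32)}{\zeta(3)}
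=0.7029\ldots\label{ratio}
\end{equation}
Thus the pole is present at every temperature, and its residue never equals the
free one. The bounds are consistent with the limit $h/h_0\to4/5$ at high
temperature \cite{sachdev,mishra}. They are sharp at low temperature, where
$h_-/h_0\to1$.

Next we examine the specific heat $\beta^2h''$ of the large-spin system. By (B)
and (\ref{min}), $\cW$ is convex in $(\beta,\beta\Omega)$. So $h$ is convex.

For an upper bound on $h''$, fix a compact interval $I$ of $\beta$. Only
potentials with $V[s]\le\max_Ih_0/\beta$ matter in (\ref{main}). By
(\ref{kappa}), there is a $p_0$, depending only on $I$, such that all of them obey
$s/Q_{p_0}\ge-\frac12$. Together with $-\partial^2+s\ge0$, this gives
\[
-\partial^2+s\ge z\,(-\partial^2-p_0^2),\qquad 0\le z\le\tfrac12 .
\]
We choose $z=\frac12\min(k,1)$. The $n$th eigenvalue of $L_k[s]$ is then at least
$\sqrt z\,(n+\frac12)+\frac k2-\frac14p_0^2$. Since
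$\partial_\beta^2f(\epsilon)\le C_Ie^{-\beta\epsilon/2}$ for $\epsilon>0$, we get
\[
\partial_\beta^2\bigl(\beta V[s]+T[s]\bigr)
\le C_I\int_0^\infty\frac{e^{-\beta k/4}}{\sqrt{\min(k,1)}}\,dk\le C_I'
\]
uniformly in $s$. So $h-\frac12C_I'\beta^2$ is an infimum of concave functions,
and is concave on $I$. As $h$ is also convex, it is differentiable, $h'$ is
Lipschitz on $I$, and
\begin{equation}
0\le h''\le C_I'\qquad\mbox{almost everywhere on } I .
\end{equation}
This completes the proof of (III). With regard to the question of \cite{kmp}, the
model has no first order transition at large spin, and no transition with a
divergent specific heat.

Convexity also allows us to differentiate (\ref{main}) in $\beta$ and $\Omega$.
The thermal averages satisfy $\eta(E-\Omega J)/N\to-h'$ and
$\eta^2J/N\to2h/\beta$. The twist $E-J$ and the entropy
$S=N\cW+\beta(E-\Omega J)$ therefore obey
\begin{equation}
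\frac{E-J}{\sqrt{NJ}}\to-\frac{h+\beta h'}{\sqrt{2\beta h}},\qquad
\frac S{\sqrt{NJ}}\to\frac{\beta\,(h-\beta h')}{\sqrt{2\beta h}} .
\end{equation}
This is, in parametric form, the scaling law for the entropy conjectured in
\cite{anand}.

Several questions remain open. We have shown that the correction to the pole is
$o(1/\eta)$, whereas \cite{anand,kmp} expect it to be $O(1)$ at the critical
coupling. We have not excluded a finite jump of the specific heat or a weaker
singularity of $h$. Progress on either point seems to require the behavior of
$s_*$ at large $|y|$. Finally, the limit $\Omega\to1$ at finite $N$ is beyond the
present method.

\end{document}
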